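\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\sgnrk}{sgnrk}

\title{Unit signatures and the growth of universal quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over a real biquadratic field of discriminant $\Delta$ and unit signature rank at least $3$, the number of indecomposables and the rank of every classical universal lattice are $\gg\Delta^{1/6}$, and the rank of every universal lattice is $\gg\Delta^{1/12}$. The previous exponents, due to Kala and Man, were $1/12$ and $1/42$. Our bounds hold for all Galois-stable orders, and for these we prove that the exponents are optimal. We also obtain power growth for all totally real fields of a given degree whose signature rank exceeds the degree of every proper subfield.
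\end{abstract}

\maketitle

\section{Introduction}

Four squares suffice to represent all positive integers. Over a totally real number field $K$, the number of variables needed for the same purpose depends delicately on the arithmetic of $K$. In this paper we study how it is governed by the signs of units.

A totally positive definite quadratic lattice over the ring of integers $\co_K$ is \emph{universal} if every totally positive integer is among its values. Let $R(K)$ be the least rank of a universal lattice, and $R_{\cls}(K)$ the least rank of one that is classical. Both are bounded in terms of the number $\iota(K)$ of \emph{indecomposables} up to totally positive units. Here a totally positive integer is indecomposable if it is not the sum of two others.

Kim \cite{Kim} found infinitely many real quadratic fields with $R_{\cls}(K)\le 8$, whereas Blomer--Kala \cite{BK} showed that the ranks are unbounded. They are in fact large for almost all quadratic fields (Kala--Yatsyna--\.Zmija \cite{KYZ}), for almost all multiquadratic fields (Man \cite{Man}), and for infinitely many fields of each degree (Yatsyna \cite{Ya2}). Bounds that hold for \emph{every} field in a natural class are scarcer, and they typically require units of many signatures.

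\medskip

The \emph{signature} of $\alpha\in K^\times$ is the vector of signs of its $n=[K:\Q]$ conjugates. The signatures of units form a subspace of $\F_2^n$, whose dimension is the \emph{unit signature rank} $\sgnrk(K)$. Kala--Man \cite[Theorem 1.1]{KM} proved that biquadratic fields with $\sgnrk(K)\ge3$ satisfy
\[
R_{\cls}(K),\ \iota(K)\gg\Delta_K^{1/12}\qquad\text{and}\qquad R(K)\gg\Delta_K^{1/42},
\]
where $\Delta_K$ is the discriminant. Our first result improves all three bounds.

\begin{thm}\label{thm:biq}
Let $K$ be a totally real biquadratic field with $\sgnrk(K)\ge3$, and let $g$ be the greatest common divisor of the two smallest discriminants of its quadratic subfields. Then
\[
R_{\cls}(K),\ \iota(K)\gg\frac{\Delta_K^{1/2}}{g^2}\gg\Delta_K^{1/6}
\qquad\text{and}\qquad
R(K)\gg\frac{\Delta_K^{1/4}}{g}\gg\Delta_K^{1/12},
\]
with effectively computable absolute constants.
\end{thm}

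The proof is in Subsection \ref{sub:biq}. When $g$ is bounded, it follows from Proposition \ref{prp:half} that both $R_{\cls}(K)$ and $\iota(K)$ equal $\Delta_K^{1/2+o(1)}$. This applies, for instance, to all fields $\Q(\sqrt p,\sqrt q)$ with distinct primes $p\equiv q\equiv1\pmod4$.

Our invariants make sense for any order $\co\subseteq\co_K$, and the argument only needs $\co$ to be stable under the Galois group. In this generality the new exponents are best possible.

\begin{thm}\label{thm:opt}
Every Galois-stable order $\co$ with $\sgnrk(\co)\ge3$ in a totally real biquadratic field satisfies $R_{\cls}(\co),\iota(\co)\gg\Delta_\co^{1/6}$ and $R(\co)\gg\Delta_\co^{1/12}$. There is an infinite sequence of such orders for which
\[
R_{\cls}(\co)=\Delta_\co^{1/6+o(1)},\qquad \iota(\co)=\Delta_\co^{1/6+o(1)},\qquad R(\co)=\Delta_\co^{1/12+o(1)}.
\]
\end{thm}

The orders are constructed in Theorem \ref{thm:orders}.

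\medskip

The proof in \cite{KM} uses continued fractions in a quadratic subfield. For cubic fields, Oller \cite{Ol} recently proved that $R_{\cls}(K)\gg\Delta_K^{1/4}$ and $R(K)\gg\Delta_K^{1/8}$ if $\sgnrk(K)=3$. He obtained nearly the same bounds for almost all cubic fields with $\sgnrk(K)=2$, and he also treated primitive fields of any degree whose codifferent has a totally positive generator. We show that power growth needs no assumption on the degree, the Galois group or the codifferent.

\begin{thm}\label{thm:gen}
Let $K$ be a totally real field of degree $n\ge2$, and let $r=\sgnrk(K)$. Then
\[
\iota(K)\gg\frac{\Delta_K^{\vartheta}}{(\log\Delta_K)^{n-1}}
\qquad\text{and}\qquad
R_{\cls}(K)\ge R(K)\gg\Delta_K^{\vartheta/(4n)},
\]
with effective constants depending only on $n$, in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r$ exceeds the degree of every proper subfield of $K$, and $\vartheta=\frac1{n(n-1)}$;
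\item $r>n/2$, and $\vartheta=\frac1{2(2n-r-1)}$;
\item $r>n/2$, the field $K$ is multiquadratic, and $\vartheta=\frac1{2(n-1)}$.
\end{enumerate}
\end{thm}

In prime degree, therefore, a single unit with conjugates of both signs forces power growth. The proof, given in Section \ref{sec:gen}, also yields a statement with no hypothesis at all. There is always a subfield $F\subseteq K$ such that every unit of $K$ has the signature of an element of $F$, and
\begin{equation}\label{eq:F}
R(K)\gg\Delta_F^{1/(4n^2(n-1))}.
\end{equation}
In (b), one cannot allow $r=n/2$. For $n=2$ this is shown by Kim's fields. For $n=4$ it is shown by the fields of \cite[Theorem 1.2]{KM}, provided that there are infinitely many of them. Part (c) also holds for Galois-stable orders, and only requires that each $\sqrt D\in K$ have the signature of a unit. In that form, its exponent for $\iota$ is optimal in every degree $n=2^k$, again by Theorem \ref{thm:orders}.

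\medskip

We do not determine the optimal exponents when only maximal orders are allowed. Theorem \ref{thm:fields} gives a family of biquadratic fields which confines them to $[1/6,1/3]$ for $R_{\cls}$ and $\iota$, and to $[1/12,1/6]$ for $R$. Nor do we claim that the exponents for ranks in Theorem \ref{thm:gen} are optimal; in the cases covered by \cite{Ol}, the exponents obtained there are larger.

\section{Sails and universal lattices over orders}

\subsection{Notation and basic bounds}

Let $\co$ be an order of discriminant $\Delta=\Delta_\co$ in a totally real field $K$ of degree $n\ge2$. Using the real embeddings, we regard $\co$ as a lattice of covolume $\Delta^{1/2}$ in $\R^n$. For $x\in\R^n$ we put $\|x\|=\max|x_i|$ and $\NN(x)=\prod x_i$. The relations $\succ$ and $\succeq$ and the absolute value $|x|$ are understood coordinatewise, and $\co^+=\{\alpha\in\co\mid\alpha\succ0\}$. A \emph{box} is a product of bounded open intervals. Unless stated otherwise, implied constants depend only on $n$.

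A \emph{quadratic lattice} $(\Gamma,Q)$ is a finitely generated torsion-free $\co$-module with a totally positive definite quadratic form $Q:\Gamma\to\co$. Its rank is $\dim_KK\Gamma$. We write
\[
b(v,w)=Q(v+w)-Q(v)-Q(w),
\]
and call the lattice \emph{classical} if $b$ takes values in $2\co$. The numbers $R(\co)$, $R_{\cls}(\co)$, $\iota(\co)$ and $\sgnrk(\co)$ are defined as for $\co_K$, and $\Reg(\co)$ denotes the regulator.

Only finitely many algebraic integers of degree at most $n$ have all their conjugates in $[1/2,2]$. Hence the vectors $\log u$, for totally positive units $u$, lie at distance $\gg1$ from each other. We refer to this as the \emph{separation of units}.

\begin{lem}\label{lem:box}
There is $c_n>0$ such that every box of volume $B\ge c_n\Delta^{n/2}$ contains $\gg B\Delta^{-1/2}$ points of every translate of $\co$.
\end{lem}

\begin{proof}
Apply a diagonal map of determinant $1$ that turns the box into a cube. Every non-zero lattice point still has $|\NN(x)|\ge1$, and so $\|x\|\ge1$. By Minkowski's second theorem, the lattice has a fundamental domain of diameter $\ll\Delta^{1/2}$. If $c_n$ is large, then all translates of this domain that meet the concentric cube of half the size lie inside our cube. Comparing volumes gives the claim.
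\end{proof}

The next lemma is the method of Yatsyna \cite{Ya1}; see also \cite[Section 7]{KT}.

\begin{lem}\label{lem:one}
Let $\eta\in\co^\times$. Let $\ell$ be a linear form on $\R^n$ with $\ell(\co)\subseteq\Z$, whose coefficients are non-zero and have the same signs as the coordinates of $\eta$. Suppose that $N$ elements $x\in\co$ with the signature of $\eta$ satisfy $\ell(x)=1$. Then $R_{\cls}(\co)\ge N/n$ and $R(\co)\gg N^{1/2}$.
\end{lem}

\begin{proof}
Let $(\Gamma,Q)$ be universal of rank $R$. Then $\ell(\eta^{-1}Q)$ is a positive definite integer-valued form on $\Gamma\cong\Z^{nR}$. Since $Q$ represents the elements $\eta x$, this form takes the value $1$ on at least $N$ pairs $\pm v$. If $\Gamma$ is classical, these pairs are mutually orthogonal. In general they lie in a root system of rank at most $nR$, which has $\ll R^2$ elements.
\end{proof}

For maximal orders, the inequality $R_{\cls}\ll\iota$ is recorded in \cite[Section 3.3]{KM}. We need a slightly more flexible version, which we prove by a parity argument familiar from integer programming \cite{ES}.

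\begin{lem}\label{lem:copies}
If a quadratic lattice represents all indecomposables of $\co$, then the orthogonal sum of $2^{n+2}$ copies of it is universal. In particular, $R(\co)\le R_{\cls}(\co)\ll\iota(\co)$.
\end{lem}

\begin{proof}
Write $\alpha\in\co^+$ as a sum of as many elements $\beta_j\in\co^+$ as possible, and subject to this minimise $\sum\Tr(\beta_j^2)$. Then all $\beta_j$ are indecomposable. Two different summands are not congruent modulo $2\co$, since replacing both by their mean would decrease $\sum\Tr(\beta_j^2)$. So at most $2^n$ different summands occur, and each multiplicity is a sum of four squares.

For the last claim, take a diagonal form whose coefficients represent the indecomposables modulo squares of units. It has rank at most $2^{n-1}\iota(\co)$.
\end{proof}

\subsection{Upper bounds}

The \emph{sail} of $\co$ is the boundary of the convex hull of $\co^+$. We use the following standard facts (see \cite[Chapter 22]{Karp} and \cite[Section 2]{KM}). Its faces of dimension $n-1$ are compact polytopes with vertices in $\co^+$. They form finitely many orbits under totally positive units, and the cones over them cover the positive octant. Each of them lies in a hyperplane $\psi=1$, where $\psi$ is a linear form with positive coefficients such that $\psi\ge1$ on $\co^+$.

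\begin{prp}\label{prp:upper}
Let $T\ge2$, and suppose that for every $x\succ0$ with $\NN(x)\ge T$ there is $\beta\in\co^+$ with $\beta\prec x$. Put $W=\Reg(\co)\,T\Delta^{-1/2}$. Then
\[
R_{\cls}(\co)\ll\iota(\co)\ll W\qquad\text{and}\qquad R(\co)\ll W^{1/2}\Reg(\co)\log T.
\]
\end{prp}

\begin{proof}
Let $E$ be the group of squares of units, and let $h$ be the minimum of the forms $\psi$ above. The function $h$ is monotone, is linear on the cone over each face, and equals $1$ on the sail. By assumption, all points of the sail and all indecomposables have norm less than $T$.

Choose representatives of the faces modulo $E$, and cut them into lattice simplices $S$. Let $d_S$ be the index in $\co$ of the lattice spanned by the vertices of $S$. The pyramid with base $S$ and apex $0$ has volume $d_S\Delta^{1/2}/n!$. The $E$-translates of these pyramids do not overlap. They lie in the region $\{x\succeq0\mid\NN(x)\le T\}$, whose volume modulo $E$ is $\ll\Reg(\co)T$. Therefore $\sum_Sd_S\ll W$. The cone over $S$ contains at most $(2n+1)^nd_S$ lattice points with $h\le2n$, and so
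\begin{equation}\label{eq:W}
\#\bigl(\{\alpha\in\co^+\mid h(\alpha)\le2n\}/E\bigr)\ll W.
\end{equation}
An indecomposable in the cone over $S$ is a combination of the vertices with coefficients in $[0,1]$, so it has $h\le n$. This proves that $\iota(\co)\ll W$.

We turn to $R(\co)$. For an indecomposable $\gamma$, let $B_\gamma=\{x\mid|x|\preceq\gamma/4\}$. By the separation of units, the region $1\le\NN(x)\le T$ of the positive octant modulo $E$ is covered by $\ll\Reg(\co)\log T$ sets of diameter at most $\log(5/4)$ in logarithmic coordinates. So we can choose $\ll\Reg(\co)\log T$ indecomposables $\gamma$ such that every indecomposable lies, up to $E$, in one of the sets $\gamma+B_\gamma$. By Lemma \ref{lem:copies}, it suffices to represent all of $\gamma+(\co\cap B_\gamma)$ by a lattice of rank $\ll W^{1/2}$.

Put $\nu(t)=\#(\co\cap tB_\gamma)$. The points of $\gamma+2B_\gamma$ are totally positive and have $h\le2n$, and each $E$-orbit contains $O(1)$ of them. So \eqref{eq:W} gives $\nu(2)\ll W$. Covering $2tB_\gamma$ by $4^n$ translates of $\frac t2B_\gamma$ and taking differences, we also see that $\nu(2t)\le4^n\nu(t)$.

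Now we use Ruzsa's covering argument. Take the largest $t\in\{1,\frac12,\frac14,\dots\}$ with $\nu(t)\le\nu(2)^{1/2}$. Then $\nu(t/2)\gg\nu(2t)\ge\nu(2)^{1/2}$. Let $A_1=\co\cap tB_\gamma$, and let $A_2$ be a maximal subset of $\co\cap B_\gamma$ in which no two distinct elements differ by an element of $tB_\gamma$. Then $\co\cap B_\gamma\subseteq A_1+A_2$ and $\#A_2\cdot\nu(t/2)\le\nu(2)$. Hence $m=\#A_1+\#A_2\ll W^{1/2}$.

List the elements of $A_1$, followed by those of $A_2$, as $a_1,\dots,a_m$. Consider the totally positive definite form
\[
Q(x)=\sum_{j=1}^m\Bigl(\frac\gamma2+a_j\Bigr)x_j^2 .
\]
It takes values in $\co$ on $\{x\in\Z^m\mid\sum x_j\text{ is even}\}$, and hence on the $\co$-span of this lattice. The vectors with two entries $1$ and all other entries $0$ represent all of $\gamma+A_1+A_2$.
\end{proof}

For maximal orders we also record a bound that does not involve the regulator.

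\begin{prp}\label{prp:half}
We have $\iota(K)\ll\Delta_K^{1/2}(\log\Delta_K)^n$.
\end{prp}

\begin{proof}
We use Mahler's transference theorem \cite[Chapter VIII]{Cas}: the product of the last successive minimum of a lattice and the first minimum of its dual is $\asymp1$. Let $\mathfrak d$ be the different, so that $\mathfrak d^{-1}$ is dual to $\co_K$.

If $\alpha$ is indecomposable, then $\alpha^{-1}\co_K$ misses $(0,1)^n$, and its last minimum is $\gg1$. So there is a non-zero $\delta\in\mathfrak d^{-1}$ with $\|\alpha\delta\|\le c$, where $c$ depends only on $n$. Choose such a $\delta$ with $|\NN(\delta)|$ minimal, and let $\mathfrak b$ be the integral ideal $\delta\mathfrak d$.

The lattice $\delta^{-1}\mathfrak d^{-1}$ has covolume $\Delta_K^{1/2}/\NN\mathfrak b$, and by minimality it has no non-zero point with $\|x\|<1$. Minkowski's theorem gives $\NN\mathfrak b\le\Delta_K^{1/2}$. By transference, the last minimum of $\delta\co_K$ is $\ll1$, so this lattice has $\ll\Delta_K^{1/2}/\NN\mathfrak b$ points with $\|x\|\le c$. Each $\mathfrak b$ comes from at most $2^n$ elements $\delta$ up to totally positive units. Hence
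\[
\iota(K)\ll\Delta_K^{1/2}\sum_{\NN\mathfrak b\le\Delta_K^{1/2}}\frac1{\NN\mathfrak b}\le\Delta_K^{1/2}\Bigl(\sum_{k\le\Delta_K^{1/2}}\frac1k\Bigr)^n.\qedhere
\]
\end{proof}

\section{Biquadratic fields}

\subsection{Units in multiquadratic fields}

The following lemma extends \cite[Lemma 3.3]{KM}.

\begin{lem}\label{lem:sgn}
Let $\co$ be a Galois-stable order in a real multiquadratic field $K$ of degree $n$, and suppose that $\sgnrk(\co)>n/2$. Then for every quadratic subfield $\Q(\sqrt D)$, the element $\sqrt D$ has the signature of a unit of $\co$.
\end{lem}

\begin{proof}
Identify the embeddings with the elements of $G=\Gal(K/\Q)$. The unit signatures form a $G$-stable subspace $M\subseteq\F_2[G]$, and its orthogonal complement $M^\perp$ is also $G$-stable. The signature of $-\sqrt D$ is the indicator function of $G_0=\Gal(K/\Q(\sqrt D))$.

If it is not in $M$, then some $w\in M^\perp$ has an odd number of non-zero coordinates in $G_0$. The restriction $w_0\in\F_2[G_0]$ of $w$ then satisfies $w_0^2=1$. So the $G_0$-translates of $w$ are linearly independent. This gives $\dim M^\perp\ge n/2$, a contradiction.
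\end{proof}

When $n=4$, the signatures of $\pm1$ and of the elements $\pm\sqrt D$ are exactly those with an even number of minus signs. We call them \emph{even}.

\subsection{Proof of Theorem \ref{thm:biq}}\label{sub:biq}

We prove the result for orders.

\begin{thm}\label{thm:biqorders}
Let $\co$ be a Galois-stable order with $\sgnrk(\co)\ge3$ in a real biquadratic field with quadratic subfields $K_1,K_2,K_3$. Let $D_i$ be the discriminant of $\co_i=\co\cap K_i$, numbered so that $D_1<D_2<D_3$. Put $V=D_3^2\Delta^{-1/2}$. Then $V\gg\Delta^{1/6}$, and
\[
R_{\cls}(\co),\ \iota(\co)\gg V,\qquad R(\co)\gg V^{1/2}.
\]
\end{thm}

\begin{proof}
Write $s_i=\sqrt{D_i}$, and let $\sigma_i$ be the non-trivial automorphism fixing $K_i$. The order contains the elements $\omega_i=(D_i+s_i)/2$. Since $x+\sigma_ix\in\co_i$, every $x\in\co$ has the form
\[
x=\tfrac14(x_0+x_1s_1+x_2s_2+x_3s_3),\qquad x_0,\dots,x_3\in\Z.
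\]
Consequently $\Delta\asymp D_1D_2D_3$, and
\[
V\asymp\frac{s_3^3}{s_1s_2}\ge s_3\gg\Delta^{1/6}.
\]
We may assume that $s_3$ is large, as otherwise $V\ll1$. By Lemmas \ref{lem:one}, \ref{lem:copies} and \ref{lem:sgn}, it suffices to find a linear form $\ell$, integral on $\co$ and with coefficients of even signature, such that $\ell(x)=1$ for $\gg V$ elements $x\in\co$ of that signature. Let $C$ be a large absolute constant, to be fixed in the first case.

\smallskip
\emph{Case 1: $s_3/s_2\ge C$ or $s_3/s_2\le1+1/C$.}
Write $x=z+y$ with $z\in K_1$ and $y=\frac14(x_2s_2+x_3s_3)$, and let a prime denote the action of $\sigma_3$. The conjugates of $x$ are $z\pm y$ and $z'\pm y'$. Thus $x$ has the same signature as $y$ if
\begin{equation}\label{eq:fibre}
|z|<|y|\qquad\text{and}\qquad|z'|<|y'|.
\end{equation}
The possible values of $y$ form a group $Y$ that contains $s_2/2$ and $s_3/2$. The map $y\mapsto(y,y')$ embeds $Y$ in $\R^2$ as a lattice of covolume $A\asymp s_2s_3$. For fixed $y$, the element $z$ runs through a translate of $\co_1$.

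Let $p$ be a primitive element of $Y$ proportional to $s_2/2$ if $s_3/s_2\ge C$, and to $(s_3-s_2)/2$ otherwise. Then $|pp'|$ is at most $s_2^2/4$ or $(s_3^2-s_2^2)/4$, respectively. In both situations
\[
t:=\frac A{|pp'|}\gg\max\Bigl(C,\frac{s_3}{s_2}\Bigr).
\]
Define
\[
\ell(x)=\frac{yp'-y'p}A=\frac{p'x-p'\sigma_1x-p\,\sigma_3x+p\,\sigma_2x}{2A}.
\]
The coefficients of $\ell$ have even signature, and $\ell(\co)=\Z$ because $p$ is primitive.

The elements $y\in Y$ with $\ell(y)=1$ form a coset of $\Z p$. On this coset, $\theta=yp'/A$ runs through an arithmetic progression with difference $1/t$, and $-y'p/A=1-\theta$. If $C$ is large, then $\gg t$ of these $y$ have $\frac14\le\theta\le\frac34$. Each such $y$ has the same signature as the coefficients of $\ell$, and satisfies
\[
|yy'|=\theta(1-\theta)\,tA\ge\tfrac3{16}\,tA\gg CD_1 .
\]
We fix $C$ so large that Lemma \ref{lem:box} for the quadratic order $\co_1$ applies to the box \eqref{eq:fibre}. Each $y$ then gives $\gg tA/s_1$ elements $x$. In total we obtain $\gg t^2s_2s_3/s_1\gg V$ elements.

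\smallskip
\emph{Case 2: $1+1/C<s_3/s_2<C$.}
The values of $x_3$ form the group $e\Z$, where $e\in\{1,2\}$. Put
\[
\ell(x)=\frac{x_3}e=\frac{x+\sigma_3x-\sigma_1x-\sigma_2x}{es_3}.
\]
Its coefficients have the signature of $s_3$. An element with $\ell(x)=1$ has this signature precisely when
\begin{equation}\label{eq:x0}
|x_1s_1+x_2s_2|-es_3<x_0<es_3-|x_1s_1-x_2s_2|.
\end{equation}
Start from any $x\in\co$ with $\ell(x)=1$. Adding a multiple of $\omega_2$, we arrange that $x_2\in\{0,1\}$. Adding multiples of $\omega_1$, we obtain at least $\lfloor s_2/s_1\rfloor$ values of $x_1$ with $|x_1|s_1\le s_2$. For each of them, the interval \eqref{eq:x0} has length
\[
2es_3-2\max(|x_1|s_1,x_2s_2)\ge2(s_3-s_2)\gg s_3.
\]
Adding rational integers moves $x_0$ through a whole residue class modulo $4$. As $s_3$ is large, we obtain $\gg s_2s_3/s_1\asymp V$ elements.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:biq}$]
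For $\co=\co_K$ we have $\Delta_K=D_1D_2D_3$ and $D_3\asymp D_1D_2/g^2$. Therefore $V=\Delta_K^{1/2}D_3/(D_1D_2)\asymp\Delta_K^{1/2}/g^2$.
\end{proof}

\section{Unit signature ranks in arbitrary degree}\label{sec:gen}

Let $\co$ again be any order in a totally real field of degree $n$. Define $H=H(\co)\ge1$ as the least number such that every unit of $\co$ has the same signature as some $\alpha\in\co$ with $\|\alpha\|\le H$. Theorem \ref{thm:gen} will follow from the next result.

\begin{thm}\label{thm:H}
We have $\iota(\co)\gg H(\log\Delta)^{1-n}$ and $R(\co)\gg H^{1/(4n)}$.
\end{thm}

\subsection{Arithmetic progressions and indecomposables}

First we find a nearly indecomposable element that lies in a long arithmetic progression of totally positive elements.

\begin{lem}\label{lem:alpha}
There are $\eta\in\co^\times$ and $\alpha\in\co^+$ such that $\alpha\succeq \exp(-3n^3)H|\eta|$, and no $\beta\in\co^+$ satisfies $\beta\preceq\frac9{10}\alpha$. If $H>1$, then $\eta$ has conjugates of both signs.
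\end{lem}

\begin{proof}
Choose a unit $\eta$ such that all $x\in\co$ with its signature have $\|x\|\ge H$. If $H>1$, this is not the signature of $\pm1$. The box $\prod(0,H|\eta_i|)$ contains no point of $\co$.

We enlarge the sides of this box one after another, each as far as possible while the box stays empty. The sides remain finite by Lemma \ref{lem:box}. The result is an empty box $\prod(0,L_i)$ with $L_i\ge H|\eta_i|$. For each $i$, its closure contains an element of $\co^+$ whose $i$-th coordinate is $L_i$. The sum $a$ of these $n$ elements satisfies $L_i\le a_i\le nL_i$ for all $i$.

For $x\succ0$ put
\[
\Phi(x)=\sum_{i=1}^n\Bigl(\frac{x_i}{L_i}-\frac1{3n}\log\frac{x_i}{L_i}\Bigr).
\]
Each summand is positive, and tends to infinity as $x_i\to0$ or $x_i\to\infty$. So $\Phi$ attains its minimum on $\co^+$ at some $\alpha$. From $\Phi(\alpha)\le\Phi(a)\le n^2$ we get $\alpha_i\ge\exp(-3n^3)L_i$.

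Suppose that $\beta\in\co^+$ and $\beta\preceq\frac9{10}\alpha$. Since the box is empty, $\sum\beta_i/L_i\ge1$. As $\alpha-\beta\succeq\alpha/10$, we obtain
\[
\Phi(\alpha-\beta)\le\Phi(\alpha)-1+\tfrac13\log10<\Phi(\alpha),
\]
which is impossible.
\end{proof}

The terms of such a progression may all decompose. However, the number of indecomposables below them is always at least proportional to its length.

\begin{lem}\label{lem:cover}
Let $\alpha,\eta\in\co$, where $\eta$ has conjugates of both signs. Let $J$ be a finite set of consecutive integers, and let $d\ge1$. Suppose that for each $k\in J$, the element $\alpha+k\eta$ is totally positive and is not a sum of more than $d$ elements of $\co^+$. Then at least $3^{1-d}\#J$ indecomposables $\beta$ satisfy $\beta\preceq\alpha+k\eta$ for some $k\in J$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=1$, then every $\alpha+k\eta$ is indecomposable. Let $d\ge2$. For an indecomposable $\beta$, put
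\[
J_\beta=\{k\in J\mid\beta\preceq\alpha+k\eta\}.
\]
These sets are intervals of integers, and they cover $J$. Choose a subcover $J_{\beta_1},\dots,J_{\beta_m}$ with $m$ as small as possible. None of its members contains another, so we can number them from left to right.

Every $J_\beta$ meets at most three members of the subcover. Indeed, if it met $J_{\beta_i}$ and $J_{\beta_j}$ with $j\ge i+3$, then it could replace all the members between these two, and $m$ would decrease.

On the other hand, each $J_{\beta_i}$ meets $J_\beta$ for at least $3^{2-d}\#J_{\beta_i}$ indecomposables $\beta$. To see this, suppose first that $\beta_i=\alpha+k\eta$ for some $k\in J$. Then $J_{\beta_i}=\{k\}$ because $\eta$ has conjugates of both signs, and we can take $\beta=\beta_i$. Otherwise the elements $\alpha-\beta_i+k\eta$ with $k\in J_{\beta_i}$ are totally positive, and none is a sum of more than $d-1$ elements of $\co^+$. The induction hypothesis then supplies the required $\beta$.

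Summing over $i$, we find at least $\frac13\cdot3^{2-d}\#J$ indecomposables with $J_\beta\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:H}$]
We may assume that $H>1$. Take $\alpha$ and $\eta$ from Lemma \ref{lem:alpha}, and let $J$ be the set of integers $k$ with $|k|\le\frac18\exp(-3n^3)H$. The elements $\alpha_k=\alpha+k\eta$ with $k\in J$ satisfy
\[
0\prec\alpha_k\preceq\tfrac98\alpha.
\]

In a decomposition of $\alpha_k$, each summand has a coordinate that exceeds $\frac9{10}$ of the corresponding coordinate of $\alpha$. Two summands cannot do so in the same coordinate, so there are at most $n$ summands. By Lemma \ref{lem:cover}, there are $\gg H$ indecomposables $\beta\preceq\frac98\alpha$.

Lemma \ref{lem:box} shows that $\NN(\alpha)\ll\Delta^{n/2}$. Since $\NN(\beta)\ge1$, the vectors $\log\beta$ lie within distance $O(\log\Delta)$ of $\log\alpha$. By the separation of units, each class modulo totally positive units contains $\ll(\log\Delta)^{n-1}$ of our indecomposables. This proves the first bound.

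For the second we use the polynomial method, in the form known from extremal set theory \cite{ABS}. Let $(\Gamma,Q)$ be universal of rank $R$. For $k\in J\cap5\Z$, choose $v_k\in\Gamma$ with $Q(v_k)=\alpha_k$. If $k\ne l$, then
\[
0\prec Q(v_k-v_l)\preceq2\alpha_k+2\alpha_l\preceq5\cdot\tfrac9{10}\alpha,
\]
and so $Q(v_k-v_l)\notin5\co$ by the choice of $\alpha$. For all $k,l\in J\cap5\Z$ we also have
\[
Q(v_k-v_l)\equiv2\alpha-b(v_k,v_l)\pmod{5\co}.
\]
Let $\ell_1,\dots,\ell_n$ be coordinates on $\co/5\co\cong\F_5^n$, and put
\[
P_k(w)=\prod_{i=1}^n\Bigl(1-\ell_i\bigl(2\alpha-b(v_k,w)\bigr)^4\Bigr).
\]
This is a polynomial function of degree at most $4n$ on $\Gamma/5\Gamma\cong\F_5^{nR}$. We have shown that $P_k(v_k)=1$ and that $P_k(v_l)=0$ for $l\ne k$. The $P_k$ are therefore linearly independent, and
\[
H\ll\#(J\cap5\Z)\le\binom{nR+4n}{4n}\ll R^{4n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

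It remains to compare $H$ with the discriminant.

\begin{prp}\label{prp:H}
Let $r=\sgnrk(\co)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a subfield $F\subseteq K$ with $\Delta_F\ll H^{n(n-1)}$ such that every unit of $\co$ has the signature of an element of $F$.
\item If $r>n/2$, then $\Delta\ll H^{2(2n-r-1)}$.
\item If $K$ is multiquadratic, $\co$ is Galois-stable, and each $\sqrt D\in K$ has the signature of a unit of $\co$, then $\Delta\ll H^{2(n-1)}$.
\end{enumerate}
\end{prp}

\begin{proof}
In each part we exhibit linearly independent integers and apply Hadamard's inequality. Let $S=\{\alpha\in\co\mid\|\alpha\|\le H\}$. This set contains $1$ and an element of every unit signature.

(a) Put $F=\Q(S)$. The $\Q$-spans of the products of $j$ elements of $S$ increase strictly with $j\ge0$ until they reach $F$. So $F$ has a basis of integers $\gamma_j$, $0\le j<[F:\Q]$, with $\|\gamma_j\|\le H^j$.

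(b) There are $r$ coordinates on which the units take all $2^r$ sign patterns. The projection of $S$ to these coordinates meets every open octant of $\R^r$, so it is not contained in a linear hyperplane. Hence the $\Q$-span of $S$ has dimension at least $r>n/2$.

For $\delta\in K^\times$, the non-degenerate form $\Tr(\delta xy)$ cannot vanish identically on a subspace of dimension greater than $n/2$. So the products of two elements of $S$ span $K$. We obtain a basis consisting of $1$, of $r-1$ further elements of $S$, and of $n-r$ such products.

(c) Let $F$ be a quadratic subfield, and let $D$ be the discriminant of $\co\cap F$. Take $\alpha\in S$ with the signature of $\sqrt D$. The element $\Tr_{K/F}(\alpha)\in\co\cap F$ has conjugates of opposite signs, so they differ by at least $\sqrt D$. Thus $\sqrt D\le nH$. The $n-1$ elements $\sqrt D\in\co$ obtained in this way form a basis together with $1$.
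\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:gen}$]
Theorem \ref{thm:H} and Proposition \ref{prp:H}(a) give \eqref{eq:F}. The signatures of elements of $F$ form a space of dimension $[F:\Q]$, so $[F:\Q]\ge r$. In case (a) this forces $F=K$, and $H\gg\Delta_K^\vartheta$. The same inequality holds in case (b) by Proposition \ref{prp:H}(b), and in case (c) by Lemma \ref{lem:sgn} and Proposition \ref{prp:H}(c). Now apply Theorem \ref{thm:H}.
\end{proof}

\section{Families with few indecomposables}

\subsection{Orders}

We use orders $\Z+f\co_K$ whose unit groups have very small index in $\co_K^\times$. The choice of $f$ follows an idea of Erd\H os \cite{Er}, which also underlies the small values of Carmichael's function \cite{EPS}.

\begin{thm}\label{thm:orders}
Let $p_1,\dots,p_k\equiv1\pmod4$ be distinct primes, let $K=\Q(\sqrt{p_1},\dots,\sqrt{p_k})$, and let $n=2^k$. There is an infinite sequence of Galois-stable orders $\co\subseteq\co_K$ such that each $\sqrt D\in K$ has the signature of a unit of $\co$, and
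\[
\iota(\co)=\Delta_\co^{\frac1{2(n-1)}+o(1)},\qquad
R_{\cls}(\co)\le\Delta_\co^{\frac1{2(n-1)}+o(1)},\qquad
R(\co)\le\Delta_\co^{\frac1{4(n-1)}+o(1)}.
\]
\end{thm}

\begin{proof}
In this proof, constants may depend on $K$. The fundamental unit $\varepsilon_j>1$ of $\Q(\sqrt{p_j})$ has norm $-1$, so it has the signature of $\sqrt{p_j}$. Write $\mathrm i=\sqrt{-1}$ and
\[
L=K\bigl(\mathrm i,\sqrt{\mathrm i\varepsilon_1},\dots,\sqrt{\mathrm i\varepsilon_k}\bigr).
\]
The conjugates of $\mathrm i\varepsilon_j$ are $\pm\mathrm i\varepsilon_j^{\pm1}$, so $L/\Q$ is Galois.

We claim that $\sqrt2\notin L$. Otherwise, by Kummer theory and the identity $2\mathrm i=(1+\mathrm i)^2$, some element $2^{1+\#I}\prod_{j\in I}\varepsilon_j$ with $I\subseteq\{1,\dots,k\}$ would be a square in $K(\mathrm i)$. It would then be a square in $K$ up to sign. This is impossible for $I=\emptyset$ because $\sqrt2\notin K$, and for $I\ne\emptyset$ because the element has conjugates of both signs.

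By Chebotarev's theorem, the set $\mathcal P$ of primes that split completely in $L$ and are inert in $\Q(\sqrt2)$ has positive density. Each $p\in\mathcal P$ satisfies $p\equiv5\pmod8$. Moreover, the quotient $\varepsilon_j/\overline{\varepsilon_j}=(\mathrm i\varepsilon_j)^2$ of $\varepsilon_j$ by its conjugate is a fourth power in $L$. Hence
\begin{equation}\label{eq:cong}
\varepsilon_j^{(p-1)/4}\equiv\overline{\varepsilon_j}^{\,(p-1)/4}\pmod{p\co_K}.
\end{equation}

For $a\le X^{1/2}$, the upper bound sieve \cite[Theorem 3.12]{HR} shows that there are $\ll X/(\varphi(a)\log^2X)$ primes $p\le X$ for which $(p-1)/a$ is prime. Fix $0<\theta\le\frac12$ and sum over $a\le X^\theta$. For large $X$, we find that only $O(\theta X/\log X)$ primes $p\le X$ have a prime factor of $p-1$ greater than $X^{1-\theta}$, with an absolute implied constant. So if $\theta$ is small enough, then $\gg X/\log X$ primes $p\le X$ in $\mathcal P$ have no such factor.

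Let $f$ be the product of these primes, and let $m$ be the least common multiple of the numbers $(p-1)/4$. Then $m$ is odd, $\log m\le X^{1-\theta}\log X$, and $\log f\gg X/\log X$. Thus $m=f^{o(1)}$ as $X\to\infty$.

The order $\co=\Z+f\co_K$ is Galois-stable and has discriminant $f^{2(n-1)}\Delta_K$. By \eqref{eq:cong}, the element $2\varepsilon_j^m$ is congruent modulo $f\co_K$ to the rational integer $\varepsilon_j^m+\overline{\varepsilon_j}^{\,m}$. As $f$ is odd, $\varepsilon_j^m$ lies in $\co$, and so it is a unit of $\co$. As $m$ is odd, this unit has the signature of $\sqrt{p_j}$. Taking products gives the signature of each $\sqrt D\in K$.

Every $u\in\co_K^\times$ satisfies $u^{4m}\equiv1\pmod{f\co_K}$, so $\Reg(\co)\ll m^{n-1}=f^{o(1)}$. Since $f\co_K\subseteq\co$, Lemma \ref{lem:box} for $\co_K$ shows that Proposition \ref{prp:upper} applies with $T\asymp f^n$. Then $W\le f^{1+o(1)}$, which gives all the upper bounds. The lower bound for $\iota(\co)$ follows from Theorem \ref{thm:H} and Proposition \ref{prp:H}(c).
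\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:opt}$]
The lower bounds are Theorem \ref{thm:biqorders}. The orders given by Theorem \ref{thm:orders} for $K=\Q(\sqrt5,\sqrt{13})$ have signature rank at least $3$, and they satisfy the matching upper bounds.
\end{proof}

\subsection{Fields}

Our last family shows that, even for maximal orders, the factor involving $g$ in Theorem \ref{thm:biq} cannot be omitted.

\begin{thm}\label{thm:fields}
There are infinitely many real biquadratic fields $K$ with $\sgnrk(K)\ge3$ such that
\[
R_{\cls}(K),\ \iota(K)\ll\Delta_K^{1/3}(\log\Delta_K)^3\qquad\text{and}\qquad R(K)\ll\Delta_K^{1/6}(\log\Delta_K)^6.
\]
\end{thm}

\begin{proof}
For a large integer $t$, put $a_1=t^2+1$, $a_2=(t+1)^2+1$ and $a_3=(2t+1)^2+4$. Then
\[
a_1a_2=(t^2+t+1)^2+1,\quad a_1a_3=(2t^2+t+2)^2+1,\quad a_2a_3=(2t^2+3t+3)^2+1.
\]
The polynomial $a_1a_2a_3$ is a product of distinct irreducible quadratics, and its value $130$ at $t=1$ is squarefree. For each large prime $p\ll X$, it is divisible by $p^2$ for $O(X/p^2+1)$ integers $t\le X$, and larger squares of primes do not occur. So it is squarefree for a positive proportion of $t$, and we consider only these.

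The field $K=\Q(\sqrt{a_1a_2},\sqrt{a_1a_3})$ has $\Delta_K\asymp t^{12}$. For $\{i,j,k\}=\{1,2,3\}$, the identities above give a unit $\varepsilon_i\asymp t^2$ of norm $-1$ in $K_i=\Q(\sqrt{a_ja_k})$. Therefore $\sgnrk(K)\ge3$ and $\Reg(\co_K)\ll(\log t)^3$. It suffices to show that Proposition \ref{prp:upper} applies with $T\asymp t^{10}$.

Let $\sigma_0$ be the identity, and let $\sigma_i$ be the non-trivial automorphism fixing $K_i$. On expressions of even degree in $\sqrt{a_1},\sqrt{a_2},\sqrt{a_3}$, the map $\sigma_i$ acts by changing the sign of $\sqrt{a_i}$. Say that an element $\beta\in\co_K$, depending on $t$, has \emph{type} $e=(e_0,\dots,e_3)\in\Z^4$ if $|\sigma_j\beta|\ll_e t^{e_j}$ for all $j$. Call $e$ \emph{good} if there are elements of type $e$ with every even signature.

Multiplication by the units $\varepsilon_i^{\pm1}$ shows that the set of good vectors is invariant under the lattice $Z$ generated by the permutations of $(2,2,-2,-2)$. Note that $Z$ contains all vectors in $4\Z^4$ with coordinate sum $0$.

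The vector $(4,0,0,0)$ is good, as witnessed by $\pm1$ and $\pm\varepsilon_i\varepsilon_j$ for $i\ne j$. We claim that every permutation of $(3,2,1,0)$ is good as well. It is enough to find four linearly independent elements of this type, since then every box with sides $Ct^{e_j}$ contains a lattice point if $C$ is large. After applying an automorphism, we may assume that the exponents $3,2,1,0$ belong to $\sigma_0,\sigma_i,\sigma_j,\sigma_k$, in this order.

Let $\xi=\sqrt{a_1}+\sqrt{a_2}-\sqrt{a_3}$. The three numbers obtained from $\xi$ by changing one sign have absolute value $\asymp t$, and their product with $\xi$ equals $4a_1a_2-(a_3-a_1-a_2)^2=4$. Hence
\[
\gamma=4(\sqrt{a_2}-\sqrt{a_1})/\xi
\]
lies in $\co_K$, has type $(3,0,0,0)$, and satisfies $|\gamma|\asymp t^3$.

Next let $(\mu_1,\mu_2,\mu_3)=(2\sqrt{a_1},2\sqrt{a_2},\sqrt{a_3})$. These numbers equal $2t$, $2t+2$ and $2t+1$ up to $O(1/t)$. So $\beta=\mu_i(\mu_j+\mu_k)\in\co_K$ satisfies $\|\beta\|\ll t^2$, $\sigma_j\beta=-\sigma_k\beta$ and $|\sigma_k\beta|\asymp t$. Consider the four elements
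\[
\gamma,\qquad\varepsilon_i,\qquad\beta-\lfloor\sigma_k\beta\rfloor,\qquad1.
\]
Dividing their conjugates under $\sigma_0,\sigma_i,\sigma_j,\sigma_k$ by $t^3,t^2,t,1$, we obtain the rows of a matrix
\[
\begin{pmatrix}*&0&0&O(1)\\0&*&0&0\\0&O(1)&*&O(1)\\0&0&0&1\end{pmatrix}+O(1/t),
\]
in which each $*$ has absolute value $\asymp1$. It is non-singular for large $t$, which proves the claim.

Now we show that every $e\in\R^4$ with coordinate sum $10$ satisfies $e\succeq e'$ for a good vector $e'$ with coordinate sum $4$ or $6$. Write $e=4q+\rho$ with $q\in\Z^4$ and $\rho\in[0,4)^4$. Then $\sum q_j\ge-1$, and there are three possibilities.
\begin{itemize}
\item If $\sum q_j\ge1$, we can take $e'\in4\Z^4$ with sum $4$. It lies in $(4,0,0,0)+Z$.
\item If $\sum q_j=-1$, then $\sum\rho_j=14$, so all $\rho_j>2$. We take $e'=4q+(2,2,2,2)$, which lies in $(4,0,0,0)+Z$.
\item If $\sum q_j=0$, then $4q\in Z$, and we may assume that $e=\rho$. The good vectors found above are invariant under permutations, so we may also assume that $\rho_0\ge\dots\ge\rho_3$. If $\rho_2\ge2$, take $e'=(2,2,2,-2)\in(4,0,0,0)+Z$. Otherwise $6<\rho_0+\rho_1<8$, which gives $\rho_0>3$, $\rho_1>2$ and $\rho_2>1$. Then we take $e'=(3,2,1,0)$.
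\end{itemize}

Finally, let $x\succ0$ with $\NN(x)=C^4t^{10}$. After multiplying $x$ by even powers of the $\varepsilon_i$, we have $x_j=Ct^{e_j}$, where $e$ is bounded and has coordinate sum $10$. Only finitely many good vectors $e'$ are needed for such $e$. So if $C$ is a sufficiently large absolute constant, there is a totally positive integer strictly below $x$. We may therefore take $T=C^4t^{10}$.
\end{proof}

\end{document}
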